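\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof for the critical $p$-Laplace equation]{A short proof of the classification of positive solutions to the critical $p$-Laplace equation in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that, for all $1<p<n$, the only positive solutions to the critical $p$-Laplace equation in $\R^n$ are the Aubin--Talenti bubbles. No condition is imposed on the energy or at infinity. The proof applies the usual Obata-type identity once, with a cutoff function which depends on the solution.
\end{abstract}

\maketitle

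\section{Introduction and main result}

Let $n\ge2$, $1<p<n$, $p':=p/(p-1)$ and $p^*:=np/(n-p)$. This note is about the equation
\begin{equation}\label{Eq}
-\Delta_pu=u^{p^*-1}\quad\text{in }\R^n,
\end{equation}
where $\Delta_pu:=\divergence(|\nabla u|^{p-2}\nabla u)$. The extremals of the Sobolev inequality found by Aubin~\cite{Aub} and Talenti~\cite{Tal} provide a family of positive solutions, called bubbles:
\begin{equation}\label{Bubble}
u_{\mu,x_0}(x):=\Bigg(\frac{n^{\frac1p}\big(\frac{n-p}{p-1}\big)^{\frac1{p'}}\mu^{\frac1{p-1}}}{\mu^{p'}+|x-x_0|^{p'}}\Bigg)^{\frac{n-p}{p}},\qquad\mu>0,\ x_0\in\R^n.
\end{equation}

For $p=2$, there are no other positive solutions, by a theorem of Caffarelli, Gidas and Spruck~\cite{CGS}. For general $p$, the solutions of finite energy were classified by Damascelli, Merch\'an, Montoro and Sciunzi~\cite{DMMS}, V\'etois~\cite{Vet16} and Sciunzi~\cite{Sci}. These works rely on moving planes. Ciraolo, Figalli and Roncoroni~\cite{CFR} gave another proof in the finite energy case, based on integral identities in the tradition of Obata~\cite{Oba} and Serrin and Zou~\cite{SZ}.

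\smallskip
With such identities, the energy assumption was removed by Catino, Monticelli and Roncoroni~\cite{CMR} for some exponents in dimensions $2$ and $3$, by Ou~\cite{Ou} for $p\ge(n+1)/3$, and by V\'etois~\cite{Vet24} for $n\ge4$ and $p>p_n$, where $p_4=8/5$ and
$$p_n=\frac{4n+3-\sqrt{4n^2+12n-15}}{6}\quad\text{for }n\ge5.$$
Sun and Wang~\cite{SW} lowered this threshold to $(n^2+2)/(3n)$ for $n\ge5$. The whole range $1<p<n$ was then settled by Zhang~\cite{Zha}, who classifies bounded blow-up profiles by a maximum principle, derives a Schoen-type Harnack inequality through a blow-up analysis, and concludes with a theorem of Ciraolo and Gatti~\cite{CG}. Le~\cite{Le} and He, Sun and Wang~\cite{HSW} extended the result to anisotropic operators and to manifolds with nonnegative Ricci curvature, respectively, again by way of a Schoen-type inequality.

\smallskip
Our purpose is to give a short and direct proof of the following statement, which contains the main theorem of~\cite{Vet24} and, in this generality, is due to Zhang~\cite{Zha}:

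\begin{theorem}\label{Th}
Let $n\ge2$ and $1<p<n$. If $u\in W^{1,p}_{\loc}(\R^n)\cap L^\infty_{\loc}(\R^n)$ is a positive weak solution of \eqref{Eq}, then $u=u_{\mu,x_0}$ for some $\mu>0$ and $x_0\in\R^n$.
\end{theorem}

As in~\cite{CMR,Ou,Vet24}, the goal is to show that a certain trace-free matrix $E$ vanishes, and the starting point is the identity \eqref{Identity} below. With an ordinary cutoff function, this identity has an error term which is linear in $E$. The restrictions on $p$ in those papers come from the a priori integral estimates needed to control this term. Instead, we evaluate the cutoff function at the center $y(x)$ of the bubble which agrees with $u$ to first order at $x$. Since $Dy$ is itself linear in $E$, the error term becomes quadratic in $E$, and it can be absorbed wherever $y(x)$ is close to $x$. Where $y(x)$ is far from $x$, we truncate the displacement $y(x)-x$, and the equation gives a pointwise bound for the remaining error.

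\smallskip
This choice of cutoff function (Lemma~\ref{LemKey}) is the only new ingredient. For $p=2$, the idea of attaching an osculating bubble to each point is familiar from Epstein's construction~\cite{Eps} in conformal geometry. Our proof requires no a priori integral estimate, Kato inequality, Harnack inequality or blow-up argument, and it uses only local regularity theory and the weak comparison principle. It does not give the Schoen-type inequalities of~\cite{Zha,Le,HSW}.

\section{Proof of Theorem~\ref{Th}}

Throughout this section, $u$ is as in Theorem~\ref{Th}. We use the following standard facts about a locally bounded weak solution of $-\Delta_pu=f$ with $f\in L^\infty_{\loc}(\R^n)$. First, $u\in C^1(\R^n)$ (DiBenedetto~\cite{DiB}, Tolksdorf~\cite{Tol}). Second, $|\nabla u|^{p-2}\nabla u\in W^{1,2}_{\loc}(\R^n)$ (Cianchi and Maz'ya~\cite{CM}; see also Antonini, Ciraolo and Farina~\cite{ACF}). Third, if $u,f\ge0$ and $u\not\equiv0$, then $u>0$ at every point (V\'azquez~\cite{Vaz}).

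\smallskip
We write $B_R$ for the ball of radius $R$ centered at $0$, $|M|$ for the Frobenius norm of a matrix $M$, $(a\otimes b)_{ij}:=a_ib_j$ and $(DY)_{ij}:=\partial_jY_i$. The letter $C$ denotes positive constants depending only on $n$ and $p$. Up to normalization, the following quantities are those of~\cite{CMR,Ou,Vet24}:
$$v:=\Big(\frac np\Big)^{\frac1p}\Big(\frac{n-p}{p}\Big)^{\frac1{p'}}u^{-\frac p{n-p}},\qquad X:=|\nabla v|^{p-2}\nabla v,$$
\begin{equation}\label{DefP}
P:=\frac1v\bigg(\frac{|X|^{p'}}{p'}+\frac1p\bigg),\qquad E:=DX-PI.
\end{equation}
Note that $\nabla v=|X|^{p'-2}X$ and $\langle X,\nabla v\rangle=|X||\nabla v|=|X|^{p'}$. The function $v$ is positive and of class $C^1$, and $|\nabla u|^{p-2}\nabla u$ is a constant multiple of $v^{-n/p'}X$. Hence $X$ and $P$ are continuous and belong to $W^{1,2}_{\loc}(\R^n)$, $P>0$ and $E\in L^2_{\loc}(\R^n)$. In terms of $v$, the equation \eqref{Eq} reads $\divergence(v^{-n/p'}X)=\frac np\,v^{-1-n/p'}$, that is,
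\begin{equation}\label{EqV}
\divergence X=nP,\quad\text{or equivalently,}\quad\Tr E=0.
\end{equation}

We begin with three known lemmas, whose short proofs we include. The first one is in Serrin and Zou~\cite[Lemma~2.3]{SZ}.

\begin{lemma}\label{LemGrowth}
There is a constant $K$, depending on $u$, such that $v\le KR^{p'}$ in $B_R$ for all $R\ge1$.
\end{lemma}

\begin{proof}
Let $\kappa:=(n-p)/(p-1)$ and $m:=\min_{\overline{B_1}}u>0$. For $\rho>1$, the function $m(|x|^{-\kappa}-\rho^{-\kappa})$ is $p$-harmonic in $B_\rho\setminus\overline{B_1}$ and is at most $u$ on the boundary of this annulus. Since $-\Delta_pu\ge0$, it is at most $u$ in the annulus, by the weak comparison principle. Letting $\rho\to\infty$, we get $u\ge mR^{-\kappa}$ in $B_R$ for all $R\ge1$, which is the claim.
\end{proof}

The next two lemmas can be found in various forms in~\cite{SZ,CFR,CMR,Ou}; see also~\cite[Section~2]{HSW}.

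\begin{lemma}\label{LemPoint}
Almost everywhere in $\R^n$,
\begin{equation}\label{Point}
v\nabla P=E^t\nabla v\qquad\text{and}\qquad|E|^2\le C\Tr(E^2).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $vP=|X|^{p'}/p'+1/p$ gives $v\nabla P+P\nabla v=(DX)^t\nabla v$, which is the first formula.

We have $DX=0$ a.e.\ on $\{X=0\}$, whereas $\divergence X=nP>0$, so this set has measure zero. In the open set $\{X\ne0\}$, the chain rule shows that $\nabla v=|X|^{p'-2}X$ belongs to $W^{1,2}_{\loc}$ and that
$$DX=|\nabla v|^{p-2}A\,\nabla^2v,\quad\text{where }A:=I+(p-2)\frac{X\otimes X}{|X|^2}.$$
Thus $A^{-1}E$ is symmetric. In an orthonormal basis which diagonalizes $A$, with eigenvalues $a_i\in\{1,p-1\}$, this means that $E_{ji}=(a_j/a_i)E_{ij}$. Therefore
$$\Tr(E^2)=\sum_{i,j}\frac{a_j}{a_i}E_{ij}^2\ge\min\Big(p-1,\frac1{p-1}\Big)|E|^2.\qedhere$$
\end{proof}

\begin{lemma}\label{LemIdentity}
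For every $\varphi\in W^{1,2}(\R^n)\cap L^\infty(\R^n)$ with compact support,
\begin{equation}\label{Identity}
\int_{\R^n}\varphi\,v^{1-n}\Tr(E^2)=-\int_{\R^n}v^{1-n}\langle EX,\nabla\varphi\rangle.
\end{equation}
\end{lemma}

\begin{proof}
For a smooth vector field $Y$ with compact support, two integrations by parts give $\int\Tr(DX\,DY)=\int\divergence X\divergence Y$. By \eqref{EqV} and \eqref{Point}, it follows that
$$\int_{\R^n}\Tr(E\,DY)=(n-1)\int_{\R^n}P\divergence Y=(1-n)\int_{\R^n}v^{-1}\langle EY,\nabla v\rangle.$$
By density, this holds for all $Y\in W^{1,2}$ with compact support. We take $Y:=\varphi v^{1-n}X$. Since $\Tr(E\,DX)=\Tr(E^2)$, we have
$$\Tr(E\,DY)=\varphi v^{1-n}\Tr(E^2)+v^{1-n}\langle EX,\nabla\varphi\rangle+(1-n)v^{-1}\langle EY,\nabla v\rangle,$$
and \eqref{Identity} follows.
\end{proof}

We now come to the main estimate.

\begin{lemma}\label{LemKey}
Let $\gamma:=\max(2p-n-1,0)$. For every $R>0$,
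\begin{equation}\label{Key}
\int_{B_{R/2}}v^{1-n}|E|^2\le CR^{-1-\gamma}\sup_{B_R}v^\gamma.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1: The cutoff function.} Let $d(x):=(R-|x|)_+$, and let $\varepsilon\in(0,1/2]$ be a number to be fixed in Step~2. Until then, the constants do not depend on $\varepsilon$. Define
$$y:=x-\frac XP,\qquad z:=x-\Pi\Big(\frac XP,\varepsilon d\Big),\qquad\varphi:=(R-|z|)_+^{2n},$$
where $\Pi(\xi,r):=\xi$ if $|\xi|\le r$ and $\Pi(\xi,r):=r\xi/|\xi|$ if $|\xi|>r$. The map $\Pi$ is Lipschitz on $\R^n\times[0,\infty)$, so $y$, $z$ and $\varphi$ are continuous and belong to $W^{1,2}_{\loc}(\R^n)$. Since $|z-x|\le d/2$, we have $d/2\le(R-|z|)_+\le2d$. Hence $\varphi$ vanishes outside $B_R$, and
\begin{equation}\label{Phi}
\varphi\ge(d/2)^{2n}\qquad\text{and}\qquad|\nabla\varphi|\le Cd^{2n-1}|Dz|\quad\text{a.e.}
\end{equation}
Consider the open set
$$S:=\{x\in B_R:\ |X|>\varepsilon dP\}.$$
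We claim that
\begin{equation}\label{Dz}
|X||Dz|\le C\varepsilon d\,|E|+C|X|\mathbf 1_S\quad\text{a.e.\ in }B_R.
\end{equation}
In $B_R\setminus S$, we have $z=y$, and so $Dz=Dy$ a.e.\ in this set. By \eqref{Point},
$$Dy=I-\frac{DX}{P}+\frac{X\otimes\nabla P}{P^2}=-\frac1P\bigg(E-\frac{X\otimes E^t\nabla v}{vP}\bigg).$$
As $|X||\nabla v|=|X|^{p'}\le p'vP$, we get $|Dy|\le(1+p')|E|/P$. This proves \eqref{Dz} in $B_R\setminus S$, where $|X|/P\le\varepsilon d$. In $S$, we have $z=x-\varepsilon dX/|X|$. Using $|\nabla d|\le1$ and $|D(X/|X|)|\le|DX|/|X|$, we find
$$|X||Dz|\le C|X|+\varepsilon d\,|DX|\le C|X|+\varepsilon d\,|E|+\sqrt n\,\varepsilon dP.$$
This proves \eqref{Dz} in $S$, where $\varepsilon dP<|X|$.

\smallskip\noindent
{\bf Step 2: Absorption.} The integral $J:=\int_{B_R}d^{2n}v^{1-n}|E|^2$ is finite because $E\in L^2_{\loc}(\R^n)$. We insert $\varphi$ in \eqref{Identity}. By \eqref{Point}, \eqref{Phi} and \eqref{Dz}, there is a constant $C_0=C_0(n,p)\ge1$ such that
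$$J\le C_0\varepsilon J+C_0\int_Sd^{2n-1}v^{1-n}|X||E|.$$
We fix $\varepsilon:=1/(2C_0)$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{J}
J\le C\int_Sd^{2n-2}v^{1-n}|X|^2.
\end{equation}

\smallskip\noindent
{\bf Step 3: A pointwise bound in $S$.} In $S$, we have $v/d>\varepsilon vP/|X|$. By \eqref{DefP}, $vP\ge|X|$ (Young's inequality) and $vP\ge|X|^{p'}/p'$. Therefore
$$\frac vd>\varepsilon\qquad\text{and}\qquad|X|\le C\Big(\frac vd\Big)^{p-1}\quad\text{in }S.$$
Since $2p-n-1\le\gamma$ and $0\le\gamma<n-1$, it follows that, in $S$,
$$d^{2n-2}v^{1-n}|X|^2\le Cd^{n-1}\Big(\frac vd\Big)^{2p-n-1}\le Cd^{n-1}\Big(\frac vd\Big)^{\gamma}\le CR^{n-1-\gamma}v^\gamma.$$
With \eqref{J}, this yields $J\le CR^{2n-1-\gamma}\sup_{B_R}v^\gamma$. As $d\ge R/2$ in $B_{R/2}$, we obtain \eqref{Key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th}]
Since $1<p<n$, we have $\gamma<p-1$. Lemmas~\ref{LemGrowth} and~\ref{LemKey} thus give
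$$\int_{B_{R/2}}v^{1-n}|E|^2\le CK^\gamma R^{-1+\frac\gamma{p-1}}\longrightarrow0\quad\text{as }R\to\infty.$$
Hence $E=0$ a.e. By \eqref{Point}, $P$ is a positive constant. From $DX=PI$, we then get $X=P(x-x_0)$ for some $x_0\in\R^n$, and \eqref{DefP} becomes
$$v(x)=\frac{P^{\frac1{p-1}}}{p'}\big(\mu^{p'}+|x-x_0|^{p'}\big),\quad\text{where }\mu:=(p-1)^{-\frac1{p'}}P^{-1}.$$
By the definition of $v$, this says that $u=u_{\mu,x_0}$.
\end{proof}

\end{document}
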